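\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\gen}{gen}

\title{Isolated points and irredundance in minimal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olberding proved that a member of a minimal representation of a set is irredundant if and only if it is strongly irredundant, if and only if it is isolated in the spectral topology, and that this topology agrees with the patch topology on the representation. We give a short proof that uses only the definition of a spectral space and Zorn's Lemma. We also give a direct proof of the principal application: a ring represented by a Noetherian space of valuation rings has a strongly irredundant Noetherian representation.
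\end{abstract}

\noindent{\bf Keywords} $\bullet$ spectral space $\bullet$ irredundant intersection $\bullet$ valuation ring $\bullet$ Zariski-Riemann space

\smallskip
\noindent{\bf Mathematics Subject Classification:} 13F30, 13A15, 54F65

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Olberding's article \cite{Olb} on irredundant intersections. When a set is written as an intersection of infinitely many others, it is natural to ask which of these can be discarded and which can be enlarged. Gilmer and Heinzer \cite{GH} studied the first question for intersections of valuation rings, and Pe\~na and Vielma \cite{PV} related it to isolated points for intersections of prime ideals. Olberding treats both questions for arbitrary sets drawn from a spectral space. He introduces minimal representations and shows that in such a representation the members that cannot be discarded are exactly the isolated points, and that these cannot be enlarged either \cite[Theorem 3.6]{Olb}.

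The proof in \cite{Olb} is the only one we know of. It draws on Hochster's theorem that a patch in a spectral space is spectral \cite{Hoc}, on a result of Schwartz and Tressl about minimal points \cite{ST}, and on two preparatory lemmas about closures of representations \cite[Lemmas 3.3 and 3.5]{Olb}. We keep Olberding's idea of testing minimality against a smaller closed set, but we obtain that set by removing an open set from the minimal closed representation itself. No closure of a representation then has to be identified, and the equivalences take a few lines that make no use of spectrality. What remains is a lemma on minimal points, which we prove from the axioms. In particular, neither the compactness of the patch topology nor the inverse topology enters the proof.

Section 2 contains the lemma on minimal points, and Section 3 the main theorem. These two sections quote no results. In Section 4 we reprove the application to Noetherian spaces of valuation rings \cite[Theorem 5.1]{Olb}, replacing the theory of Noetherian spectral spaces developed in \cite[Section 2]{Olb} with a single finite subcover.

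\section{Minimal points of spectral spaces}

A quasicompact $T_0$ space $X$ is {\it spectral} if its quasicompact open sets form a basis that is closed under finite intersections, and each irreducible closed set is the closure of a point, called its {\it generic point}. (Irreducible sets are nonempty.) The given topology is the {\it spectral topology}. The {\it patch topology} is generated by the quasicompact open sets and their complements. We write $x\leq y$ if $y\in\overline{\{x\}}$, and $\Min Y$ for the set of minimal elements of a subset $Y$ in this order.

The statements in this section are known. Lemma~\ref{points}(1) is the usual existence of irreducible components, and Lemma~\ref{points}(2) is a form of \cite[Corollary 2.6]{ST}. Lemma~\ref{zorn}, and the way it is used below to produce an irreducible set, come from the topological Rudin lemma of Heckmann and Keimel \cite[Lemma 3.1]{HK}; see also \cite[Lemma 3.2]{Olb}.

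\begin{lemma}\label{zorn}
If a closed set meets every member of a family of quasicompact sets, then it contains a minimal closed set that does so.
\end{lemma}

\begin{proof}
A quasicompact set that meets each member of a chain of closed sets meets the intersection of the chain. Hence Zorn's Lemma applies.
\end{proof}

\begin{lemma}\label{points}
Let $Y$ be a closed subset of a spectral space, and let $Z=\Min Y$.
\begin{enumerate}
\item[{\rm (1)}] Every $y\in Y$ lies above a point of $Z$.
\item[{\rm (2)}] The spectral and patch topologies agree on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Irreducibility is preserved by unions of chains and by closures, so $y$ lies in a maximal irreducible subset of $Y$, and this subset is closed. Its generic point is below $y$, and by maximality no point of $Y$ is strictly below that point.

(2) Let $U$ be a quasicompact open set. It is enough to show that $U\cap Z$ is closed in $Z$, so let $z\in Z$ lie in $\overline{U\cap Z}$. For a closed set $P$, the condition
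\[
z\in\overline{U\cap P}
\]
says that $P$ meets $U\cap O$ for every quasicompact open neighborhood $O$ of $z$. By Lemma~\ref{zorn}, there is a minimal closed set $P\subseteq Y$ satisfying it. If $P$ is a union of two closed sets, then one of them satisfies the condition too, so $P$ is irreducible. The generic point of $P$ is in $Y$ and below $z$, and hence it is $z$. Thus the open set $U$ meets $P=\overline{\{z\}}$, which gives $z\in U$.
\end{proof}

\section{Irredundance in minimal representations}

In this section $A\subsetneq C\subseteq D$ are sets, and $X$ is a collection of subsets of $D$ with $A=C\cap\bigcap_{B\in X}B$. For $d\in D$ and $B\in X$, put
\[
\U(d)=\{E\in X:d\notin E\},\qquad \V(B)=\{E\in X:B\subseteq E\}.
\]
We give $X$ the topology generated by the sets $\U(d)$. Then $\V(B)$ is the closure of $\{B\}$, so the order $\leq$ is inclusion. The following terms are those of \cite[Definition 3.1]{Olb}.

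\begin{definition}
A subset $Z$ of $X$ is a {\it $C$-representation of $A$} if $A=C\cap\bigcap_{B\in Z}B$.
\begin{enumerate}
\item[(1)] $X$ is a {\it spectral} $C$-representation if $X$ is a spectral space and each $\U(d)$ is quasicompact.
\item[(2)] A member $B$ of a $C$-representation $Z$ is {\it irredundant} in $Z$ if $Z\setminus\{B\}$ is not a $C$-representation. It is {\it strongly irredundant} in $Z$ if $(Z\setminus\{B\})\cup T$ is not a $C$-representation for any closed set $T\subsetneq\V(B)$.
\item[(3)] A {\it minimal $C$-representation} is a set $\Min Y$, where $Y$ is minimal under inclusion among the closed $C$-representations of $A$ in $X$.
\end{enumerate}
\end{definition}

Since every member of $X$ contains $A$, a subset of $X$ is a $C$-representation precisely when it meets $\U(c)$ for all $c\in C\setminus A$. In particular, a subset of $X$ that contains a $C$-representation is again one.

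\begin{theorem}[{Olberding \cite[Theorem 3.6]{Olb}}]\label{main}
Suppose $X$ is a spectral $C$-representation of $A$ and $Z\subseteq X$ is a minimal $C$-representation. Then $Z$ is a $C$-representation on which the spectral and patch topologies coincide, and for each $B\in Z$ the following conditions are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $B$ is irredundant in $Z$.
\item[{\rm (2)}] $B$ is strongly irredundant in $Z$.
\item[{\rm (3)}] $B$ is an isolated point of $Z$ in the spectral, or equivalently the patch, topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z=\Min Y$, where $Y$ is a minimal closed $C$-representation. By Lemma~\ref{points}, the two topologies coincide on $Z$, and each member of $Y$ contains a member of $Z$, so that $Z$ is a $C$-representation.

(1) $\Rightarrow$ (3) For some $c\in C\setminus A$, the open set $\U(c)$ misses $Z\setminus\{B\}$. It meets $Z$, so $\U(c)\cap Z=\{B\}$.

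(3) $\Rightarrow$ (2) Let $O$ be open with $O\cap Z=\{B\}$, and let $T\subsetneq\V(B)$ be closed. Since $\V(B)=\overline{\{B\}}$, we have $B\notin T$ and $T\subseteq Y$. Thus $(Y\setminus O)\cup T$ is a closed subset of $Y$ that omits $B$. By the minimality of $Y$ it is not a $C$-representation, and hence neither is its subset $(Z\setminus\{B\})\cup T$.

(2) $\Rightarrow$ (1) Take $T=\emptyset$.
\end{proof}

\begin{remark}
The three implications use only that $Z$ is a $C$-representation contained in $Y$. Therefore, whether or not $X$ is spectral, irredundance, strong irredundance and isolation in the topology of $X$ are equivalent in every $C$-representation that lies in a minimal closed one. The assertion about the patch topology does not extend this far. For $A=\{0\}$, $C=D=\mathbb{Z}$ and $X=Y=Z=\operatorname{Spec}\mathbb{Z}$, each maximal ideal is patch isolated and redundant.
\end{remark}

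\section{Noetherian spaces of valuation rings}

We now let $A$ be a subring of a field $F$, let $C$ be a set with $A\subsetneq C\subseteq F$, and let $\X$ be the set of valuation rings of $F$ that contain $A$. For $X\subseteq\X$, we denote by $\gen(X)$ the set of rings in $\X$ that contain a member of $X$.

The {\it Zariski topology} on $\X$ is generated by the sets $\{V\in\X:x\in V\}$, $x\in F$, and the {\it inverse topology} by their complements $\U(x)$. We use the standard fact that $\X$ is spectral in the inverse topology and that each $\U(x)$ is quasicompact in it. (The corresponding fact for the Zariski topology is \cite[Corollary 3.6]{FFL}, applied to $A$ and to $A[x]$, and it transfers by \cite[Theorem 1 and Proposition 8]{Hoc}.) So if $\X$ is a $C$-representation of $A$, then Section 3 applies to $\X$ with the inverse topology and $D=F$. The word {\it Noetherian} always refers to the Zariski topology. Recall that every subset of a Noetherian space is quasicompact and Noetherian, and that continuous images of Noetherian spaces are Noetherian.

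Brewer and Mott \cite[Theorem 14]{BM} showed that a domain with a finite character representation by valuation rings has an irredundant one. Olberding extended this to Noetherian representations, first by means of Kronecker function rings \cite[Theorem 4.3]{ONoeth} and then by means of Theorem~\ref{main} \cite[Theorem 5.1]{Olb}. The second proof depends on \cite[Lemma 2.4 and Theorem 2.5]{Olb}, and through these on a criterion of Rush and Wallace \cite{RW} and on Hochster's realization of spectral spaces as prime spectra. The next lemma obtains what is needed from those results directly.

\begin{lemma}\label{noeth}
Let $X$ be a Noetherian subspace of $\X$.
\begin{enumerate}
\item[{\rm (1)}] $\gen(X)$ is closed in the inverse topology.
\item[{\rm (2)}] Every set $Z\subseteq\gen(X)$ of pairwise incomparable rings is Noetherian, and is discrete in the inverse topology.
\end{enumerate}
\end{lemma}

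\begin{proof}
Let $W\in\X$. The set $\{V\in X:V\not\subseteq W\}$ is Zariski quasicompact, so there is a finite set $S_W\subseteq F\setminus W$ such that
\begin{equation}
\text{each $V\in X$ either is contained in $W$ or meets $S_W$.}\tag{$*$}
\end{equation}
The rings in $\X$ that are disjoint from $S_W$ form an inverse open neighborhood $O_W$ of $W$. By $(*)$, if $V\in X$ is contained in a member of $O_W$, then $V\subseteq W$.

(1) If $W\notin\gen(X)$, the last statement shows that $O_W$ misses $\gen(X)$.

(2) Let $X_0$ be the set of $V\in X$ that are contained in a member of $Z$. This member $\varphi(V)$ is unique, because the overrings of $V$ form a chain. We obtain a surjection $\varphi:X_0\to Z$. If $W\in Z$ and $\varphi(V)\in O_W$, then $V\subseteq W$, so $\varphi(V)=W$. Hence $O_W\cap Z=\{W\}$, and $Z$ is discrete in the inverse topology.

To prove that $Z$ is Noetherian, we check that $\varphi$ is Zariski continuous. Let $W=\varphi(V)$ and $0\neq x\in W$. For $s\in S_W$ we have $s/x\notin W$, so $s/x\notin V$ and $x/s\in V$. Thus
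\[
N=\{V'\in X_0: x/s\in V'\text{ for all }s\in S_W\}
\]
is a Zariski neighborhood of $V$ in $X_0$. Let $V'\in N$. By $(*)$, either $\varphi(V')=W$, or $V'$ contains some $s\in S_W$ and with it $x=s\cdot(x/s)$. In both cases $x\in\varphi(V')$, as required.
\end{proof}

\begin{theorem}[{Olberding \cite[Theorem 5.1]{Olb}}]
Suppose $A=C\cap\bigcap_{V\in X}V$ for a Noetherian subspace $X$ of $\X$. Then $A$ has a Noetherian $C$-representation $Z\subseteq\gen(X)$ all of whose members are strongly irredundant.
\end{theorem}

\begin{proof}
We work in the inverse topology. By Lemma~\ref{noeth}(1), $\gen(X)$ is a closed $C$-representation. Lemma~\ref{zorn}, applied to the sets $\U(c)$ with $c\in C\setminus A$, gives a minimal closed $C$-representation $Y\subseteq\gen(X)$. By Lemma~\ref{noeth}(2), $Z=\Min Y$ is Noetherian and discrete. By Theorem~\ref{main}, $Z$ is a $C$-representation in which every member is strongly irredundant.
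\end{proof}

\end{document}
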